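\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,cite}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\B}{\mathbb B}
\newcommand{\E}{\mathbb E}
\newcommand{\kA}{\mathcal A}
\newcommand{\kH}{\mathcal H}
\newcommand{\kL}{\mathcal L}
\newcommand{\kU}{\mathcal U}
\newcommand{\kW}{\mathcal W}
\newcommand{\ve}{\varepsilon}
\newcommand{\rd}{\mathrm{d}}

\begin{document}

\title[A Short Proof of Well-Posedness in Time-Weighted Spaces]{A Short Proof of Well-Posedness for Quasilinear Parabolic Equations in Time-Weighted Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of the theorem of Matioc and Walker on quasilinear parabolic equations $u'=A(u)u+f(u)$ in which $f$ need not be defined on the phase space. Hypotheses and conclusions are unchanged. The argument rests on a weighted bound in the domain of $A(u)$ that turns the quasilinear term into an integrable source. Only basic facts on analytic semigroups and interpolation are quoted. Neither maximal regularity nor the theory of parabolic evolution operators is invoked.
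\end{abstract}

\keywords{Quasilinear parabolic equation; time weights; analytic semigroup; semiflow}
\subjclass[2020]{35K59; 35K90; 47D06}

\maketitle

\section{Introduction}\label{Sec:1}

Throughout, $E_0$ and $E_1$ are real or complex Banach spaces such that $E_1$ is continuously and densely embedded in $E_0$. For every $\theta\in(0,1)$ an admissible interpolation functor of exponent $\theta$ is chosen freely, and $E_\theta$ is the space it assigns to this couple. We write $\|\cdot\|_\theta$ for the norm of $E_\theta$, $0\le\theta\le1$, and $\kH(E_1,E_0)$ for the set of operators in $\kL(E_1,E_0)$ that generate a strongly continuous analytic semigroup on $E_0$. The subject of this note is the Cauchy problem
\begin{equation}\label{EE}
u'=A(u)u+f(u)\,,\quad t>0\,,\qquad u(0)=u^0\,,
\end{equation}
under the hypotheses of Matioc and Walker \cite{MW}. These involve exponents
\begin{subequations}\label{ASS}
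\begin{equation}\label{Aexp}
0\le\beta\le\xi<1\,,\qquad 0<\gamma<1\,,\qquad q\ge1\,,
\end{equation}
and a nonempty open set $O_\beta\subset E_\beta$. We put $O_\theta:=O_\beta\cap E_\theta$ for $\theta\ge\beta$. The principal part is locally Lipschitz continuous,
\begin{equation}\label{AA}
A\in C^{1-}\big(O_\beta,\kH(E_1,E_0)\big)\,,
\end{equation}
and the map $f:O_\xi\to E_\gamma$ obeys, for every $R>0$ and all $v,w\in O_\xi\cap\bar\B_{E_\beta}(0,R)$,
\begin{equation}\label{Af}
\begin{split}
\|f(w)-f(v)\|_\gamma&\le c(R)\big[1+\|w\|_\xi^{q-1}+\|v\|_\xi^{q-1}\big]\\
&\quad\times\big[(1+\|w\|_\xi+\|v\|_\xi)\|w-v\|_\beta+\|w-v\|_\xi\big]\,.
\end{split}
\end{equation}
The phase space is $O_\alpha$, where
\begin{equation}\label{Aal}
\beta<\alpha<1\,,\qquad (\xi-\alpha)q<\min\{1,1+\gamma-\alpha\}\,.
\end{equation}
\end{subequations}

When $A$ and $f$ are defined on the same set, well-posedness of \eqref{EE} in $O_\alpha$ is due to Amann \cite{Am88,Am93}. Hypotheses \eqref{ASS} also allow $\xi>\alpha$, in which case $f(u^0)$ may be undefined and $f(u(t))$ may be singular at $t=0$. Such singularities are controlled by time weights, as in the maximal regularity theories of \cite{An90,CS01,LPW14,LS20}. The theorem of \cite{MW} requires no maximal regularity and no particular interpolation method. It was extended to a critical value of $\alpha$ in \cite{MRW}, by the same tools and under an additional reiteration hypothesis, and it underlies stability results in \cite{MSW,MW26}.

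To state it, let $C_\mu((0,T],E_\xi)$ consist of those $v\in C((0,T],E_\xi)$ for which $t^\mu\|v(t)\|_\xi\to0$ as $t\to0$, let $a_+:=\max\{a,0\}$, and set
\[
\E_T:=C\big([0,T],E_0\big)\cap C^1\big((0,T],E_0\big)\cap C\big((0,T],E_1\big)\,.
\]
A \emph{strong solution} on $[0,T]$, of \eqref{EE} or of a linear equation, is a solution belonging to $\E_T$. H\"older continuity with exponent $0$ means continuity.

\begin{thm}[{\cite[Theorem~1.1]{MW}}]\label{T1}
Let \eqref{ASS} hold and let $u^0\in O_\alpha$.
\begin{itemize}
\item[(i)] \emph{(Existence)} There are $t^+=t^+(u^0)\in(0,\infty]$ and a maximal strong solution
\[
u=u(\cdot;u^0)\in C^1\big((0,t^+),E_0\big)\cap C\big((0,t^+),E_1\big)\cap C\big([0,t^+),O_\alpha\big)
\]
of \eqref{EE}. Whenever $T<t^+$, $0\le\theta\le\alpha$, and $\mu>(\xi-\alpha)_+$, it satisfies
\[
u\in C^{\min\{\alpha-\theta,\,(1-\mu q)_+\}}\big([0,T],E_\theta\big)\cap C_\mu\big((0,T],E_\xi\big)\,.
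\]

\item[(ii)] \emph{(Uniqueness)} Let $\tilde u$ be a strong solution of \eqref{EE} on $[0,T]$ such that
\begin{equation}\label{class}
\tilde u\in C^\vartheta\big([0,T],O_\beta\big)\cap C_\nu\big((0,T],E_\xi\big)
\end{equation}
for some $\vartheta\in(0,1)$ and some $\nu$ with $0\le q\nu<\min\{1,1+\gamma-\alpha\}$. Then $T<t^+$, and $\tilde u$ is the restriction of $u$ to $[0,T]$.

\item[(iii)] \emph{(Continuous dependence)} The solutions $u(t;u^0)$ form a semiflow on $O_\alpha$.

\item[(iv)] \emph{(Global existence)} One has $t^+=\infty$ provided $u([0,t^+))$ is relatively compact in $O_\alpha$.

\item[(v)] \emph{(Blow-up criterion)} Assume $t^+<\infty$.
\begin{itemize}
\item[(a)] Uniform continuity of $u:[0,t^+)\to E_\alpha$ implies that $\mathrm{dist}_{E_\alpha}(u(t),\partial O_\alpha)\to0$ as $t\nearrow t^+$.
\item[(b)] Let the embedding $E_1\hookrightarrow E_0$ be compact, and let \eqref{Aal} hold with $\theta$ in place of $\alpha$. Then
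\[
\lim_{t\nearrow t^+}\|u(t)\|_\theta=\infty\qquad\text{or}\qquad
\lim_{t\nearrow t^+}\mathrm{dist}_{E_\beta}\big(u([0,t]),\partial O_\beta\big)=0\,.
\]
\end{itemize}
\end{itemize}
\end{thm}

Our purpose is to give a simpler proof of Theorem~\ref{T1}. The proof in \cite{MW} iterates the map that sends $v$ to the solution of $u'=A(v)u+f(v)$. It represents $u$ by the parabolic evolution operator of $A(v)$ and estimates this formula in $E_\beta$, $E_\alpha$, and $E_\xi$. From \cite[Chapter~II]{LQPP} it takes the construction of the evolution operator, its smoothing properties, its H\"older continuity in time, its Lipschitz dependence on the coefficient, and the regularity of mild solutions.

We keep the iteration map of \cite{MW} and, up to details, its metric space. However, we begin by estimating the iterates in the strongest norm:
\begin{equation}\label{top}
\|u(t)\|_1\le c\,t^{\alpha-1}\,.
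\end{equation}
This bound is integrable. Hence any term $Bu$ with $B\in\kL(E_1,E_0)$ can be treated as a source, and it has the same effect on the solution as $f(v)$. The H\"older and weighted bounds then follow from Duhamel's formula for a single semigroup. Contraction, uniqueness, and Lipschitz dependence follow from one estimate for the difference of two iterates. Parts (iv) and (v) are instances of one continuation criterion.

All that is needed about time-dependent operators is Lemma~\ref{L1}. In substance it belongs to the linear theory of Sobolevskii \cite{So61} and Tanabe \cite{Ta60}, but it admits a short direct proof, which we include. We freeze the coefficient once at the initial time, as these authors do, and once at the final time, as in Acquistapace and Terreni \cite{AT85,AT87}. Regularizing the coefficient is also an old device, usually carried out with Yosida approximations \cite{Ka61,AT87}. Here we smooth only its deviation from a fixed generator, so that the regularized problems are bounded perturbations of an autonomous one. Finally, weights of the form \eqref{top} are familiar from continuous maximal regularity \cite{An90,CS01}.

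The complete proof occupies Section~\ref{Sec:2}. We do not discuss the semilinear variant \cite[Theorem~1.2]{MW} or the critical case.

\section{Proof of Theorem~\ref{T1}}\label{Sec:2}

We deduce the theorem from the local result in Proposition~\ref{P1}, which in turn rests on Lemma~\ref{L1}. The norm of $\kL(E_\eta,E_\theta)$ is denoted by $\|\cdot\|_{\eta,\theta}$. Constants $c$ may change from line to line. They do not depend on $T$, on the time variables, or on the parameter $\ve$ used below.

\subsection*{Preliminaries}

We use the following properties of admissible functors, see \cite[Section~I.2.11]{LQPP}. Bounds for an operator on $E_0$ and on $E_1$ give a bound on $E_\theta$. For $\eta<\theta$ the embedding $E_\theta\hookrightarrow E_\eta$ is dense, and it is compact if $E_1\hookrightarrow E_0$ is compact. Moreover, $E_\theta$ lies between the real interpolation spaces $(E_0,E_1)_{\theta,1}$ and $(E_0,E_1)_{\theta,\infty}$, so that
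\begin{equation}\label{JK}
\|y\|_\theta\le c\|y\|_0^{1-\theta}\|y\|_1^\theta\,,\qquad
\inf_{z\in E_1}\big(\|y-z\|_0+t\|z\|_1\big)\le ct^\theta\|y\|_\theta\,.
\end{equation}
By the first inequality,
\begin{equation}\label{away}
u\in C^{1-\theta}\big([s,T],E_\theta\big)\qquad\text{for } u\in\E_T\,,\quad 0<s<T\,,\quad 0\le\theta<1\,.
\end{equation}

Let $A_*\in\kH(E_1,E_0)$. By a Neumann series, all $B$ in a small closed ball $\kU\subset\kL(E_1,E_0)$ around $A_*$ satisfy the same resolvent estimate on a common sector (complexify if necessary). Thus $\kU\subset\kH(E_1,E_0)$, and the Dunford integral for $e^{tB}$ gives the standard bounds
\[
\|e^{tB}\|_{0,0}+\|e^{tB}\|_{1,1}+t\|e^{tB}\|_{0,1}\le c\,,\qquad B\in\kU\,,\quad 0<t\le1\,,
\]
see \cite[Section~2.1]{Lu95}. From \eqref{JK} we get $\|e^{tB}\|_{0,\theta}\le ct^{-\theta}$ and $\|e^{tB}\|_{\eta,1}\le ct^{\eta-1}$. Since $Be^{tB}=e^{tB/2}Be^{tB/2}$, it follows that $\|Be^{tB}\|_{\eta,\theta}\le ct^{\eta-\theta-1}$. We integrate this over $(t,1)$ if $\eta<\theta$ and over $(0,t)$ if $\eta>\theta$, and we interpolate if $\eta=\theta$. For $B\in\kU$, $0<t\le1$, and $\eta,\theta\in[0,1]$ this yields
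\begin{equation}\label{SG}
\|e^{tB}\|_{\eta,\theta}\le ct^{-(\theta-\eta)_+}\,,\qquad\text{and}\qquad
\|e^{tB}-1\|_{\eta,\theta}\le ct^{\eta-\theta}\quad\text{if }\theta\le\eta\,.
\end{equation}
The semigroups are strongly continuous on $E_1$, hence by density on every $E_\theta$. Furthermore, let $B_n,B\in\kU$ with $B_nz\to Bz$ in $E_0$ for each $z\in E_1$. Then
\begin{equation}\label{TK}
e^{t_nB_n}y_n\to e^{tB}y\ \text{ in }E_1\qquad\text{if } t_n\to t>0\ \text{ and }\ y_n\to y\ \text{ in }E_0\,.
\end{equation}
Indeed, dominated convergence applies to the Dunford integral because
\[
(\lambda-B_n)^{-1}-(\lambda-B)^{-1}=(\lambda-B_n)^{-1}(B_n-B)(\lambda-B)^{-1}\,.
\]

If $G\in C((0,T],E_0)$ is integrable, then every strong solution of $u'=Bu+G$ obeys Duhamel's formula
\begin{equation}\label{Du}
u(t)=e^{(t-s)B}u(s)+\int_s^te^{(t-\tau)B}G(\tau)\,\rd\tau\,,\qquad 0\le s\le t\le T\,.
\end{equation}
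Conversely, a function given by \eqref{Du} with $s=0$ is a strong solution as soon as it belongs to $C((0,T],E_1)$, see \cite[Section~4.2]{Pa83}.

By \eqref{Aal} we may fix a number $\mu$ with
\begin{equation}\label{mu}
(\xi-\alpha)_+<\mu\,,\qquad q\mu<\min\{1,1+\gamma-\alpha\}\,.
\end{equation}
All estimates will be expressed through the exponent
\[
\sigma(\theta):=\min\{\alpha-\theta,\,1-q\mu\}\,.
\]
Note that $\sigma(\beta)>0$, $\sigma(\alpha)=0$, $\sigma(1)=\alpha-1$, and $\sigma(\theta)\ge-(\theta-\alpha)_+$. Given $T\le1$, we call $G$ a \emph{source of size $N$} on $(0,T]$ if $G=h+g$, where $h\in C((0,T],E_0)$ and $g\in C((0,T],E_\gamma)$ satisfy
\[
\|h(t)\|_0\le Nt^{\alpha-1}\,,\qquad \|g(t)\|_\gamma\le Nt^{-q\mu}\,.
\]
Let $V(t,\tau)$ be a strongly continuous family with $\|V(t,\tau)\|_{\eta,\theta}\le c(t-\tau)^{-(\theta-\eta)_+}$ for $\eta\in\{0,\gamma\}$, for instance $V(t,\tau)=e^{(t-\tau)B}$. If $\theta<1$, or if $\theta=1$ and $h=0$, then
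\begin{equation}\label{src}
\int_s^t\|V(t,\tau)G(\tau)\|_\theta\,\rd\tau\le cN(t-s)^{\sigma(\theta)}\,,\qquad 0\le s<t\le T\,.
\end{equation}
To see this, replace $\tau$ by $\tau-s$ in the two weights and use the Beta integral
\begin{equation}\label{Beta}
\int_s^t(t-\tau)^{a-1}(\tau-s)^{b-1}\,\rd\tau=\mathsf B(a,b)(t-s)^{a+b-1}\,,\qquad a,b>0\,.
\end{equation}
The resulting exponents are $\alpha-\theta$ and $1-q\mu-(\theta-\gamma)_+$. By \eqref{mu}, both are at least $\sigma(\theta)$.

\subsection*{The Linear Problem}

\begin{lem}\label{L1}
For $A_*\in\kH(E_1,E_0)$ there is $\delta>0$, not exceeding the radius of $\kU$, with the following property. Given $\rho\in(0,1)$ and $L>0$, there are $T_*\in(0,1]$ and $c>0$ such that, if $T\le T_*$ and $\kA:[0,T]\to\kL(E_1,E_0)$ satisfies
\[
\|\kA(t)-A_*\|_{1,0}\le\delta\,,\qquad \|\kA(t)-\kA(s)\|_{1,0}\le L|t-s|^\rho\,,\qquad s,t\in[0,T]\,,
\]
then:
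\begin{itemize}
\item[(a)] If $w\in\E_T$, $w(0)=0$, and $w'-\kA w$ is a source of size $N$, then
\[
\|w(t)\|_\theta\le cNt^{\sigma(\theta)}\,,\qquad \theta\in\{\beta,\alpha,\xi\}\,.
\]
\item[(b)] If $x\in E_\alpha$ and $g\in C((0,T],E_\gamma)$ with $\|g(t)\|_\gamma\le Nt^{-q\mu}$, then the problem $u'=\kA u+g$, $u(0)=x$, has a unique strong solution, and
\[
\|u(t)\|_1\le c\big(\|x\|_\alpha+N\big)t^{\alpha-1}\,.
\]
\end{itemize}
\end{lem}

\begin{proof}
\emph{Regularization.} For $0\le\ve\le1$ put
\[
P_\ve(t):=e^{\ve A_*}\big(\kA(t)-A_*\big)e^{\ve A_*}\,,\qquad \kA_\ve(t):=A_*+P_\ve(t)\,,
\]
so that $\kA_0=\kA$. The operators $e^{\ve A_*}$ are bounded and strongly continuous in $\ve$, both on $E_0$ and on $E_1$. Hence $\kA_\ve(t)\in\kU$ if $\delta$ is small, $\|\kA_\ve(t)-\kA_\ve(s)\|_{1,0}\le c|t-s|^\rho$, and $\kA_\ve(t)z\in E_0$ depends continuously on $(\ve,t,z)\in[0,1]\times[0,T]\times E_1$.

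Let $\ve>0$. Then $P_\ve\in C([0,T],\kL(E_0,E_1))$. For $y\in E_0$ and an integrable $E_0$-valued function $G$, successive approximation gives a unique solution $z\in C([s,T],E_0)$ of
\begin{equation}\label{Pic}
z(t)=e^{(t-s)A_*}y+\int_s^te^{(t-\tau)A_*}\big[P_\ve(\tau)z(\tau)+G(\tau)\big]\,\rd\tau\,.
\end{equation}
Denote the solution for $G=0$ by $V_\ve(t,s)y$. By \eqref{Pic}, the difference $V_\ve(t,s)-e^{(t-s)A_*}$ is strongly continuous and bounded in $\kL(E_0,E_1)$, with a bound that may depend on $\ve$. By Fubini's theorem, the solution for general $G$ is
\begin{equation}\label{VoC}
z(t)=V_\ve(t,s)y+\int_s^tV_\ve(t,\tau)G(\tau)\,\rd\tau\,.
\end{equation}
In view of \eqref{Du}, this formula represents every strong solution of $z'=\kA_\ve z+G$, $z(s)=y$, with integrable $G$.
\medskip

\noindent\emph{Freezing at the initial time.} Applying \eqref{VoC} to $z(t)=e^{(t-s)\kA_\ve(s)}y$ gives
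\[
V_\ve(t,s)y=e^{(t-s)\kA_\ve(s)}y+\int_s^tV_\ve(t,\tau)\big[\kA_\ve(\tau)-\kA_\ve(s)\big]e^{(\tau-s)\kA_\ve(s)}y\,\rd\tau\,.
\]
Fix $\theta\in\{\beta,\alpha,\xi\}$. The number $m_\ve:=\sup_{s<t}(t-s)^\theta\|V_\ve(t,s)\|_{0,\theta}$ is finite. By \eqref{SG}, the $E_\theta$-norm of the integrand is at most $cm_\ve(t-\tau)^{-\theta}(\tau-s)^{\rho+\eta-1}\|y\|_\eta$. Thus \eqref{Beta} yields
\[
\|V_\ve(t,s)\|_{\eta,\theta}\le c\big(1+m_\ve T^\rho\big)(t-s)^{-(\theta-\eta)_+}\,,\qquad \eta\in\{0,\gamma\}\,.
\]
The case $\eta=0$ shows that $m_\ve\le c(1+m_\ve T^\rho)$. So $m_\ve\le2c$ if $T_*$ is small, and \eqref{src} holds for $V_\ve$ uniformly in $\ve$.

Now let $w$ be as in (a) and set $G:=w'-\kA w$. Then $w'=\kA_\ve w+G+(\kA-\kA_\ve)w$. For $0<s<t$, \eqref{VoC} and \eqref{src} give
\begin{align*}
\|w(t)\|_\theta&\le c(t-s)^{-\theta}\|w(s)\|_0+cN(t-s)^{\sigma(\theta)}\\
&\quad+c\int_s^t(t-\tau)^{-\theta}\big\|\big(\kA(\tau)-\kA_\ve(\tau)\big)w(\tau)\big\|_0\,\rd\tau\,.
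\end{align*}
Since $w\in C([s,T],E_1)$, the integral tends to zero as $\ve\to0$. Letting $s\to0$ afterwards proves (a). The case $N=0$ gives the uniqueness in (b).
\medskip

\noindent\emph{Freezing at the final time.} For $\ve>0$ let $u_\ve$ solve \eqref{Pic} with $s=0$, $y=x$, and $G=g$. The bracket in \eqref{Pic} is then a source with $h=0$. By \eqref{SG} and \eqref{src} with $\theta=1$, the function $t^{1-\alpha}\|u_\ve(t)\|_1$ is bounded for each fixed $\ve$. The substitution $\tau=t\lambda$ and dominated convergence show that $u_\ve\in C((0,T],E_1)$. Hence $u_\ve$ is a strong solution of $u_\ve'=\kA_\ve u_\ve+g$. Formula \eqref{Du} with $B=\kA_\ve(t)$ now reads
\begin{equation}\label{left}
u_\ve(t)=e^{t\kA_\ve(t)}x+\int_0^te^{(t-\tau)\kA_\ve(t)}\Big[\big(\kA_\ve(\tau)-\kA_\ve(t)\big)u_\ve(\tau)+g(\tau)\Big]\,\rd\tau\,.
\end{equation}

This equation also makes sense for $\ve=0$, and we solve it for all $\ve$ at once. Let $X$ be the Banach space of continuous maps $[0,1]\times(0,T]\to E_1$, $(\ve,t)\mapsto z_\ve(t)$, with finite norm $\sup_{\ve,t}t^{1-\alpha}\|z_\ve(t)\|_1$. Consider the right-hand side of \eqref{left} as an affine map on $X$. By \eqref{SG} and \eqref{src}, its constant part has norm at most $c(\|x\|_\alpha+N)$. Its linear part has norm at most $cT^\rho$, because
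\[
\int_0^t(t-\tau)^{\rho-1}\tau^{\alpha-1}\,\rd\tau\le\mathsf B(\rho,\alpha)\,T^\rho\,t^{\alpha-1}\,.
\]
It preserves continuity in $(\ve,t)$, by \eqref{TK} and dominated convergence after substituting $\tau=t\lambda$. For small $T_*$ it therefore has a fixed point $z\in X$ of norm at most $c(\|x\|_\alpha+N)$.

The same contraction estimate for a single $\ve>0$ shows that $z_\ve=u_\ve$. Consequently,
\[
z_\ve(t)=x+\int_0^t\big[\kA_\ve(\tau)z_\ve(\tau)+g(\tau)\big]\,\rd\tau\,,\qquad \ve>0\,.
\]
By dominated convergence this identity persists for $\ve=0$. Thus $u:=z_0$ is the solution claimed in (b).
\end{proof}

\subsection*{The Local Result}

For $x\in E_\alpha$, $\rho\in(0,\sigma(\beta))$, and $T\le1$, let $\kW_T(x)$ be the set of all $v\in C([0,T],E_\beta)\cap C((0,T],E_\xi)$ such that
\[
v(0)=x\,,\qquad \|v(t)-v(s)\|_\beta\le|t-s|^\rho\,,\qquad \|v(t)\|_\xi\le t^{-\mu}
\]
for all $s,t\in(0,T]$. This set is complete with respect to
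\[
d(v_1,v_2):=\sup_{0<t\le T}\big(\|v_1(t)-v_2(t)\|_\beta+t^\mu\|v_1(t)-v_2(t)\|_\xi\big)\,.
\]

\begin{prop}\label{P1}
Assume \eqref{ASS} and \eqref{mu}, and let $\rho\in(0,\sigma(\beta))$. Given $x_*\in O_\beta$ and $R>0$, there are $r,T_0,c_0>0$ such that
\[
Q:=\B_{E_\beta}(x_*,r)\cap\bar\B_{E_\alpha}(0,R)\subset O_\alpha
\]
and the following holds for every $T\le T_0$. If $x\in Q$, then \eqref{EE} with $u^0=x$ has exactly one strong solution $u(\cdot;x)$ in $\kW_T(x)$. It satisfies
\begin{equation}\label{reg}
u(\cdot;x)\in C\big([0,T],O_\alpha\big)\cap C^{\sigma(\theta)}\big([0,T],E_\theta\big)\cap C_\mu\big((0,T],E_\xi\big)\,,\qquad 0\le\theta\le\alpha\,,
\end{equation}
and
\begin{equation}\label{Lip}
\|u(t;x_1)-u(t;x_2)\|_\alpha\le c_0\|x_1-x_2\|_\alpha\,,\qquad x_1,x_2\in Q\,,\quad 0\le t\le T\,.
\end{equation}
\end{prop}

\begin{proof}
\emph{The iteration map.} Put $A_*:=A(x_*)$ and take $\delta$ from Lemma~\ref{L1}. Choose $r>0$ so that $D:=\bar\B_{E_\beta}(x_*,2r)$ lies in $O_\beta$, $A$ has a Lipschitz constant $L$ on $D$, and $\|A(y)-A_*\|_{1,0}\le\delta$ for $y\in D$. Let $T\le T_*$ and $T^\rho\le r$. For $x\in Q$, every $v\in\kW_T(x)$ then takes values in $D$, and Lemma~\ref{L1} applies to $\kA=A(v)$. The constants below are uniform in $x$ and $v$.

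Using \eqref{Af} with one argument fixed in $D\cap E_1$, we obtain
\begin{equation}\label{growth}
\|f(y)\|_\gamma\le c\big(1+\|y\|_\xi^q\big)\,,\qquad y\in D\cap E_\xi\,.
\end{equation}
Hence $f(v)\in C((0,T],E_\gamma)$ and $\|f(v(t))\|_\gamma\le ct^{-q\mu}$. By Lemma~\ref{L1}\,(b), the problem
\[
u'=A(v)u+f(v)\,,\qquad u(0)=x\,,
\]
has a unique strong solution $u=:F_x(v)$, and \eqref{top} holds. The fixed points of $F_x$ are exactly the strong solutions of \eqref{EE} in $\kW_T(x)$.
\medskip

\noindent\emph{Invariance.} By \eqref{top}, the function $u'-A_*u=(A(v)-A_*)u+f(v)$ is a source of size $c$. Thus \eqref{Du} and \eqref{src} give
\[
\big\|u(t)-e^{(t-s)A_*}u(s)\big\|_\theta\le c(t-s)^{\sigma(\theta)}\,,\qquad 0\le s<t\le T\,,\quad 0\le\theta<1\,.
\]
We combine this with \eqref{SG}, first for $s=0$ and then for general $s$, and find
\begin{equation}\label{all}
\|u(t)\|_\alpha+t^{(\xi-\alpha)_+}\|u(t)\|_\xi\le c\,,\qquad
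\|u(t)-u(s)\|_\theta\le c(t-s)^{\sigma(\theta)}\quad\text{for }\theta\le\alpha\,.
\end{equation}
Since $\mu>(\xi-\alpha)_+$ and $\rho<\sigma(\beta)$, it follows that $u\in\kW_T(x)$ for small $T$. The function $t\mapsto e^{tA_*}x$ satisfies \eqref{all} as well, so $\kW_T(x)$ is not empty.
\medskip

\noindent\emph{Contraction and Lipschitz dependence.} For $i=1,2$ let $x_i\in Q$, $v_i\in\kW_T(x_i)$, and $u_i:=F_{x_i}(v_i)$. The function $w(t):=u_1(t)-u_2(t)-e^{tA_*}(x_1-x_2)$ vanishes at $t=0$, and
\[
w'-A(v_1)w=\big(A(v_1)-A(v_2)\big)u_2+\big(A(v_1)-A_*\big)e^{tA_*}(x_1-x_2)+\big[f(v_1)-f(v_2)\big]\,.
\]
By \eqref{Af}, the $E_\gamma$-norm of the last term is at most $ct^{-q\mu}d(v_1,v_2)$. Together with \eqref{top} and \eqref{SG}, this shows that the right-hand side is a source of size $c\big(d(v_1,v_2)+\|x_1-x_2\|_\alpha\big)$. For $\theta\in\{\beta,\alpha,\xi\}$, Lemma~\ref{L1}\,(a) yields
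\begin{equation}\label{diff}
\|u_1(t)-u_2(t)\|_\theta\le ct^{-(\theta-\alpha)_+}\|x_1-x_2\|_\alpha+ct^{\sigma(\theta)}d(v_1,v_2)\,.
\end{equation}
Both $\sigma(\beta)$ and $\mu+\sigma(\xi)$ are positive. For small $T$ we conclude that
\[
d(u_1,u_2)\le c\|x_1-x_2\|_\alpha+\tfrac12\,d(v_1,v_2)\,.
\]
Taking $x_1=x_2=x$, we see that $F_x$ has a unique fixed point $u(\cdot;x)$. Taking $v_i=u_i=u(\cdot;x_i)$, we get $d(u_1,u_2)\le c\|x_1-x_2\|_\alpha$. Then \eqref{diff} with $\theta=\alpha$ is \eqref{Lip}.
\medskip

\noindent\emph{Continuity at $t=0$.} Let $u=u(\cdot;x)$. Everything in \eqref{reg} follows from $u\in\E_T$ and \eqref{all}, except for the continuity in $E_\alpha$ at $t=0$. By \eqref{top}, \eqref{growth}, and \eqref{all}, the function
\[
u'-A(x)u=\big(A(u)-A(x)\big)u+f(u)
\]
is a source of size $N(t):=c\big(t^\rho+t^{q\mu-q(\xi-\alpha)_+}\big)$ on $(0,t]$. Hence \eqref{Du} and \eqref{src} give $\|u(t)-e^{tA(x)}x\|_\alpha\le cN(t)$. This tends to zero as $t\to0$, while $e^{tA(x)}x\to x$ in $E_\alpha$.
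\end{proof}

\subsection*{Proof of Theorem~\ref{T1}}

Call a strong solution \emph{regular} if it satisfies \eqref{class} with $\vartheta$ and $\nu$ as in (ii). By \eqref{away}, this is a condition near $t=0$ only, and the shift $u(s+\cdot)$, $s>0$, of any strong solution is regular.
\medskip

\noindent{\bf (i), (ii) Existence and uniqueness:} Proposition~\ref{P1} with $x_*=u^0$ provides a regular solution. Consider two regular solutions with initial value $u^0$. Choose $\mu$ as in \eqref{mu} and at least as large as their exponents $\nu$. Choose $\rho\in(0,\sigma(\beta))$ smaller than their exponents $\vartheta$. For small $T$ both solutions lie in $\kW_T(u^0)$, so they agree near $t=0$. Applying this to their shifts, we see that they agree as long as both exist.

All regular solutions with initial value $u^0$ therefore combine to one function $u=u(\cdot;u^0)$ on $[0,t^+)$, where $t^+$ is the supremum of the lengths of their intervals. The regularity asserted in (i) follows from \eqref{reg} and \eqref{away} for every $\mu$ as in \eqref{mu}. For larger $\mu$ the assertion is weaker.

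Next we prove the following continuation criterion.
\begin{itemize}
\item[(C)] \emph{Let $t^+<\infty$ and let \eqref{Aal} hold with $\theta$ in place of $\alpha$. Then there is no sequence $t_n\nearrow t^+$ for which $(u(t_n))$ is bounded in $E_\theta$ and converges in $E_\beta$ to a point $x_*\in O_\beta$.}
\end{itemize}
Suppose there is such a sequence. Proposition~\ref{P1}, with $\theta$ in place of $\alpha$, gives $T>0$ and, for all large $n$, a solution on $[0,T]$ starting at $u(t_n)$. By the uniqueness just proved, again for the exponent $\theta$, it agrees with $u(t_n+\cdot)$ where both are defined. Once $t_n+T>t^+$, it extends $u$ to a regular solution beyond $t^+$. This contradicts the definition of $t^+$.

By (C), $u$ cannot be extended to a strong solution on an interval $[0,T]$ with $T\ge t^+$, since such an extension would be $E_1$-continuous at $t^+$ with value in $O_\beta$. So $u$ is maximal, and (ii) follows.
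\medskip

\noindent{\bf (iii) Continuous dependence:} Uniqueness and maximality give
\[
t^+(u(s;x))=t^+(x)-s\,,\qquad u(t;u(s;x))=u(t+s;x)
\]
for $x\in O_\alpha$ and $s,t\ge0$ with $s+t<t^+(x)$. The rest is the usual iteration, as in \cite{MW}. Fix $t_*\in(0,t^+(x))$. The set $S:=u([0,t_*];x)$ is compact in $O_\alpha$, so it is covered by the $E_\alpha$-interiors of finitely many sets $Q$ from Proposition~\ref{P1}. Hence there are $\tau,r_0>0$ and $c_0\ge1$ such that, for $y\in S$ and $\|z-y\|_\alpha<r_0$, we have $z\in O_\alpha$, $t^+(z)>\tau$, and
\[
\|u(t;z)-u(t;y)\|_\alpha\le c_0\|z-y\|_\alpha\,,\qquad 0\le t\le\tau\,.
\]
Decreasing $\tau$, we may assume that $t_*=n\tau$ for an integer $n$. If $\|z-x\|_\alpha<r_0c_0^{-n}$, then $n$ applications of this estimate show that $t^+(z)>t_*$ and
\[
\|u(t;z)-u(t;x)\|_\alpha\le c_0^n\|z-x\|_\alpha\,,\qquad 0\le t\le t_*\,.
\]
Thus $\{(t,x):0\le t<t^+(x)\}$ is open in $[0,\infty)\times O_\alpha$, and the solution map is continuous from this set to $O_\alpha$.
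\medskip

\noindent{\bf (iv) Global existence:} If $t^+<\infty$ and the orbit is relatively compact in $O_\alpha$, then $(u(t_n))$ converges in $O_\alpha$ for some sequence $t_n\nearrow t^+$. This is excluded by (C).
\medskip

\noindent{\bf (v) Blow-up criterion:} In case (a), $u(t)$ has a limit in $E_\alpha$ as $t\nearrow t^+$. By (C) the limit is not in $O_\alpha$, so it lies on $\partial O_\alpha$.

In case (b), suppose that both alternatives fail. Then $(u(t_n))$ is bounded in $E_\theta$ for some sequence $t_n\nearrow t^+$. Since the distance in (b) is nonincreasing in $t$, the orbit also keeps a positive $E_\beta$-distance from $\partial O_\beta$. The embedding $E_\theta\hookrightarrow E_\beta$ is compact, so a subsequence of $(u(t_n))$ converges in $E_\beta$, and its limit lies in $O_\beta$. This contradicts (C). \qed

\begin{rem}
Condition \eqref{class} holds automatically for a strong solution $\tilde u\in C([0,T],O_\alpha)$. Indeed, (ii) gives $\tilde u(s+t)=u(t;\tilde u(s))$ for $s>0$ and $s+t\le T$. Letting $s\to0$ and using (iii), we obtain $\tilde u(t)=u(t;u^0)$ for small $t$, so that $\tilde u$ is regular.
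\end{rem}

\begin{thebibliography}{99}

\bibitem{AT85}
{\sc P.~Acquistapace and B.~Terreni}, {\em On the abstract nonautonomous parabolic Cauchy problem in the case of constant domains}, Ann. Mat. Pura Appl. (4), 140 (1985), pp.~1--55.

\bibitem{AT87}
{\sc P.~Acquistapace and B.~Terreni}, {\em A unified approach to abstract linear nonautonomous parabolic equations}, Rend. Sem. Mat. Univ. Padova, 78 (1987), pp.~47--107.

\bibitem{Am88}
{\sc H.~Amann}, {\em Dynamic theory of quasilinear parabolic equations. I. Abstract evolution equations}, Nonlinear Anal., 12 (1988), pp.~895--919.

\bibitem{Am93}
{\sc H.~Amann}, {\em Nonhomogeneous linear and quasilinear elliptic and parabolic boundary value problems}, in Function spaces, differential operators and nonlinear analysis, vol.~133 of Teubner-Texte Math., Teubner, Stuttgart, 1993, pp.~9--126.

\bibitem{LQPP}
{\sc H.~Amann}, {\em Linear and Quasilinear Parabolic Problems. Vol.~I}, Birkh\"auser, Boston, 1995.

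\bibitem{An90}
{\sc S.~B. Angenent}, {\em Nonlinear analytic semiflows}, Proc. Roy. Soc. Edinburgh Sect. A, 115 (1990), pp.~91--107.

\bibitem{CS01}
{\sc Ph.~Cl\'ement and G.~Simonett}, {\em Maximal regularity in continuous interpolation spaces and quasilinear parabolic equations}, J. Evol. Equ., 1 (2001), pp.~39--67.

\bibitem{Ka61}
{\sc T.~Kato}, {\em Abstract evolution equations of parabolic type in Banach and Hilbert spaces}, Nagoya Math. J., 19 (1961), pp.~93--125.

\bibitem{LPW14}
{\sc J.~LeCrone, J.~Pr\"uss, and M.~Wilke}, {\em On quasilinear parabolic evolution equations in weighted $L_p$-spaces II}, J. Evol. Equ., 14 (2014), pp.~509--533.

\bibitem{LS20}
{\sc J.~LeCrone and G.~Simonett}, {\em On quasilinear parabolic equations and continuous maximal regularity}, Evol. Equ. Control Theory, 9 (2020), pp.~61--86.

\bibitem{Lu95}
{\sc A.~Lunardi}, {\em Analytic Semigroups and Optimal Regularity in Parabolic Problems}, Birkh\"auser, Basel, 1995.

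\bibitem{MRW}
{\sc B.-V. Matioc, L.~Roberti, and Ch.~Walker}, {\em Quasilinear parabolic equations with superlinear nonlinearities in critical spaces}, arXiv:2408.05067 (2024).

\bibitem{MSW}
{\sc B.-V. Matioc, L.~S. Schmitz, and Ch.~Walker}, {\em On the principle of linearized stability for quasilinear evolution equations in time-weighted spaces}, arXiv:2412.13940 (2024).

\bibitem{MW}
{\sc B.-V. Matioc and Ch.~Walker}, {\em Well-posedness of quasilinear parabolic equations in time-weighted spaces}, arXiv:2312.07974 (2023).

\bibitem{MW26}
{\sc B.-V. Matioc and Ch.~Walker}, {\em Linearized stability of non-isolated equilibria of quasilinear parabolic problems in interpolation spaces}, arXiv:2603.03833 (2026).

\bibitem{Pa83}
{\sc A.~Pazy}, {\em Semigroups of Linear Operators and Applications to Partial Differential Equations}, Springer, New York, 1983.

\bibitem{So61}
{\sc P.~E. Sobolevskii}, {\em Equations of parabolic type in a Banach space}, Trudy Moskov. Mat. Ob\v s\v c., 10 (1961), pp.~297--350.

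\bibitem{Ta60}
{\sc H.~Tanabe}, {\em On the equations of evolution in a Banach space}, Osaka Math. J., 12 (1960), pp.~363--376.

\end{thebibliography}

\end{document}
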